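\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\title{Ghost-free de Sitter expansion from screening quintessence:\\ an exact criterion and a single field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rise of dark energy from zero, through a $Z_2$ symmetry breaking triggered by the Ricci scalar, is studied in ghost-free scalar-tensor gravity. The screening hybrid quintessence model is shown to have no stable de Sitter point with a positive effective Planck mass squared. An optimal bound on the generated vacuum energy is obtained for any number of fields and any potential. For one field and dust, a necessary and sufficient condition on the coupling is derived. An explicit single field model is then constructed. It is ghost-free, can approach the bound arbitrarily closely, and is proved to reach a stable de Sitter point for all but an exponentially small fraction of small homogeneous initial data. Its final state has no fifth force.
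\end{abstract}

\section{Introduction}
The Universe is accelerating today \cite{acc}, although dark energy was negligible for most of its history. Screening models offer a reason for this delay. In the symmetron model \cite{sym}, matter holds a scalar field at a $Z_2$ symmetric point until the density falls below a critical value. The released field, however, descends its potential, so the acceleration has to be supplied by a constant term \cite{bam,shs}. For chameleon-like fields, local screening also excludes an acceleration caused by the conformal factor alone \cite{whk}.

Several attempts have been made to remove this constant. In \cite{shs} a permanent acceleration was obtained from an interaction that is not derived from an action, and in \cite{tele} from a coupling to torsion that violates local Lorentz invariance. Mohseni Sadjadi \cite{src} then proposed a Lorentz invariant hybrid model. It has two fields, a quartic potential vanishing at the origin, and a coupling $\phi^2R$. Its de Sitter point was examined through Routh--Hurwitz inequalities and numerical examples. Later proposals add other ingredients: mass varying neutrinos \cite{nu}, a Gauss--Bonnet coupling \cite{gb}, a degravitation prescription \cite{chm}, or a phantom field \cite{ph}.

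Here we determine when the Ricci coupling alone is enough, given that the theory must have no ghost. We first show that the model of \cite{src} does not meet this requirement. We then find the exact condition that a coupling must satisfy, and give a model that works with only one field. For this model we prove convergence all the way from the symmetry breaking to the de Sitter point, and not only local stability.

Some of our tools are known. A change of particle masses can imitate a growing dark energy \cite{dck}, and \cite{sa} derives a potential independent lower bound on the coupling needed for an apparent phantom crossing. Our criterion adapts the superpotential method of \cite{sup}, applying it to the matter coupling instead of the potential. We also use the reconstruction of a potential from a trajectory \cite{em}, and the decoupling of a scalar at a minimum of its coupling function \cite{dp}.

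Section 2 contains the general results, the model and the proof of convergence. In Section 3 we summarize, give an example, and estimate the parameters.

Throughout, $\hbar=c=M_P=1$, and $f_+=\max(f,0)$.

\section{Screening quintessence with nonminimal coupling}
Consider the action
\begin{equation}\label{action}
S=\int\left(\frac12F(\phi)\tilde R-\frac12Z_{ij}(\phi)\partial_\mu\phi^i\partial^\mu\phi^j-V(\phi)\right)\sqrt{-\tilde g}\,d^4x+S_m[\tilde g].
\end{equation}
The functions $F,Z,V$ are smooth and even under $\phi\to-\phi$, with $F(0)=1$. As in \cite{src}, the absence of a cosmological constant means $V(0)=0$. In the Einstein frame $g=F\tilde g$, the matter coupling, the potential and the field space metric are
\begin{equation}\label{frame}
A=F^{-1/2},\qquad U=\frac{V}{F^2},\qquad G_{ij}=\frac{Z_{ij}}{F}+\frac{3F_{,i}F_{,j}}{2F^2}.
\end{equation}
We work in the ghost-free region, where $F>0$ and $G$ is positive definite. There the graviton and the scalars have positive kinetic terms and propagate at the speed of light.

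For a spatially flat FLRW metric $g$, with dust and radiation, the equations are
\begin{eqnarray}
&&3H^2=\tfrac12|\dot\phi|^2+U+A\rho+\rho_r,\label{f1}\\
&&-2\dot H=|\dot\phi|^2+A\rho+\tfrac43\rho_r,\label{f2}\\
&&D_t\dot\phi+3H\dot\phi+\nabla(U+\rho A)=0.\label{kg}
\end{eqnarray}
Here $\rho\propto a^{-3}$, $\rho_r\propto a^{-4}$, and norms and covariant derivatives refer to $G$. The solution $\phi=0$ is general relativity without dark energy.

We call $U$ a screening potential if the Hessian of $U+\rho A$ at the origin is positive definite for $\rho>\rho_{cr}$ and has a negative eigenvalue for $\rho<\rho_{cr}$. We set $a=1$ at $\rho=\rho_{cr}$, and take $H>0$ there. The data $(\phi_0,\dot\phi_0)$ at this instant are called the seed. Its energy is
\begin{equation}
E_0=\tfrac12|\dot\phi_0|^2+U(\phi_0)+(A(\phi_0)-1)\rho_{cr}.
\end{equation}

A solution reaches de Sitter space if $\phi\to\phi_*$, $\dot\phi\to0$ and $H\to H_*>0$. We then write $\rho_\Lambda=3H_*^2=U(\phi_*)$. Because $F$ tends to a constant, the expansion of $\tilde g$ is asymptotically de Sitter too. By (\ref{f2}), such a solution has $H>0$ at all times. We can therefore use $N=\ln a$ as time, with a prime for $d/dN$ and $v=|\phi'|$.

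\subsection{De Sitter points of the quartic models}
Let $Z_{ij}=\delta_{ij}$, $F=1-q$ and $V=V_2+V_4$, where $q$ and $V_2$ are quadratic forms and $V_4$ is a quartic form. The number of fields is arbitrary. The model of \cite{src} has two fields $\phi,\psi$ and $q=\epsilon\phi^2$.

A de Sitter point $\phi_*$ with $F>0$ is a critical point of $U$, and its stability is governed by the Hessian of $U$ \cite{stv}. On the ray $\phi=\zeta\phi_*$, put $\sigma=\zeta^2/F$. Then $1/F=1+q(\phi_*)\sigma$, so
\[
U=V_2(\phi_*)\,\sigma\,(1+q(\phi_*)\sigma)+V_4(\phi_*)\,\sigma^2 .
\]
This quadratic polynomial vanishes at $\sigma=0$ and is stationary, with value $\rho_\Lambda>0$, at $\sigma_*=1/F(\phi_*)$. It must therefore be
\begin{equation}
U=\rho_\Lambda\left[1-(\sigma/\sigma_*-1)^2\right].
\end{equation}
At $\zeta=1$ we have $d\ln\sigma/d\zeta=2/F$, hence $U_{,\zeta\zeta}=-8\rho_\Lambda/F^2$. Dividing by $G_{ij}\phi_*^i\phi_*^j$ bounds the lowest squared mass:
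\begin{equation}\label{tach}
m^2_{\min}\le-\frac{24H_*^2}{F\sum_i(\phi_*^i)^2+6(1-F)^2}<0 .
\end{equation}
\emph{Every de Sitter point with $F>0$ is thus unstable in these models.}

The main example of \cite{src} has $\epsilon\phi_*^2\simeq35.4$, so $F<0$ and the graviton is a ghost. Its trajectory also crosses $F=0$, where anisotropic perturbations become singular \cite{aniso}. The parameter set with $\epsilon=1/8$, listed as stable in \cite{src}, has $\phi_*^2\simeq8/3$, $\psi_*^2\simeq40/3$ and $F\simeq2/3$. For that set (\ref{tach}) gives $m^2_{\min}<-2H_*^2$.

\subsection{The condition on the coupling}
We now allow arbitrary $F$, $Z$ and $V$. Call a locally Lipschitz function $W$ on field space a \emph{barrier} if, almost everywhere,
\begin{equation}\label{bar}
W^2+\tfrac13|\nabla W|^2\le A .
\end{equation}
The potential does not enter this definition. With $b=\sqrt{3(A-W^2)}$, we have $|W'|\le vb$ along any trajectory. Define $Q=3H^2-\rho_r-W^2\rho$. Equation (\ref{f2}) gives
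\begin{equation}
Q'=-v^2(Q+\rho_r)-\rho\left(v^2W^2+2WW'+b^2\right)\le-v^2Q ,
\end{equation}
since the last bracket is at least $(v|W|-b)^2$. If the solution reaches de Sitter space, then $Q\to\rho_\Lambda>0$, and so $\rho_\Lambda\le Q(0)$. Explicitly,
\begin{equation}\label{master}
\rho_\Lambda\le E_0+\left(1-W(\phi_0)^2\right)\rho_{cr}.
\end{equation}

If $A\ge1-\delta$ with $0\le\delta\le1$, the constant $W=\sqrt{1-\delta}$ is a barrier. \emph{For any potential and any number of fields, we conclude that}
\begin{equation}\label{bound}
\rho_\Lambda\le E_0+\delta\,\rho_{cr}.
\end{equation}
In particular, when $F\le1$ the final dark energy cannot exceed the energy of the seed. No change of potential can therefore repair the coupling $F=1-\epsilon\phi^2$. The same conclusion holds whenever the origin is the global minimum of $U+\rho A$ for all large $\rho$, because this forces $A\ge1$. In a successful model the symmetric phase must be metastable at high density.

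The region $A<1$ must also be close to the origin. Suppose in addition that $A\ge1$ for $\ell\le d$, where $\ell$ is the geodesic distance from $\phi=0$. Put $\Theta=\arcsin\sqrt\delta$ and $\Theta_0=(\Theta-\sqrt3\,d)_+$, and take
\[
W=\cos\min(\Theta_0+\sqrt3\,\ell,\ \Theta).
\]
The left side of (\ref{bar}) is at most $1$ for $\ell<d$ and equals $1-\delta$ for $\ell>d$, so $W$ is a barrier. In the limit of a vanishing seed, (\ref{master}) becomes
\begin{equation}\label{dist}
\rho_\Lambda\le\rho_{cr}\sin^2\left[(\arcsin\sqrt\delta-\sqrt3\,d)_+\right].
\end{equation}
Nothing is generated if $\sqrt3\,d\ge\arcsin\sqrt\delta$. This is always the case when $d\ge\pi/(2\sqrt3)$.

For one field, barriers are the only obstruction. Let $\chi\in\mathbb R$ be the canonical Einstein frame field, let $A>0$ with $A_{,\chi\chi}(0)>0$, and neglect radiation. Fix $\rho_{cr}$. We call $A$ \emph{productive} if there is a sequence of screening potentials and seeds, with $\chi_0\to0$ and $E_0\to0$, whose solutions reach stable de Sitter points with $\rho_\Lambda$ bounded away from zero. Let $\underline W$ be the minimal solution \cite{hart}, on $\chi\ge0$, of
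\begin{equation}\label{test}
\frac{dW}{d\chi}=-\sqrt{3(A-W^2)_+},\qquad W(0)=1 .
\end{equation}
\emph{The following statements are equivalent:}
\begin{itemize}
\item[(a)] \emph{$A$ is productive;}
\item[(b)] \emph{there is no barrier with $W(0)=1$;}
\item[(c)] \emph{$\underline W(\chi_1)>\sqrt{A(\chi_1)}$ for some $\chi_1>0$.}
\end{itemize}

Inequality (\ref{master}) shows that (a) implies (b). If (c) fails, then $\underline W(|\chi|)_+$ is a barrier equal to $1$ at the origin, so (b) implies (c). To obtain (a) from (c), we first construct a path and then a potential that supports it.

Along any prescribed path $\chi(N)$ with $\chi(0)=0$, equation (\ref{f2}) is a linear equation for $h=3H^2$, namely $h'=-v^2h-3A\rho$. Its solution is
\begin{equation}\label{h}
h=e^{-\Sigma}\left(\rho_{cr}+E_0-3\int_0^NA\rho\,e^{\Sigma}dN\right),\qquad \Sigma=\int_0^Nv^2dN .
\end{equation}
Take $E_0=0$ for the moment, and write $w=\sqrt{h/\rho}$, $p=vw$ and $Y=3(A-w^2)$. For an increasing path, the equation for $h$ reads
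\begin{equation}\label{w}
\frac{dw}{d\chi}=-\frac{p^2+Y}{2p},\qquad w(0)=1 .
\end{equation}
Choose $p=(Y^2+\nu^4)^{1/4}$ with $\nu>0$. The fraction in (\ref{w}) lies in $[\sqrt Y,\sqrt Y+\nu]$ for $Y\ge0$, and in $[0,\nu/2]$ for $Y<0$. By the Arzel\`a--Ascoli theorem, along a sequence $\nu\to0$ the solutions of (\ref{w}) converge uniformly on $[0,\chi_1]$ to a solution of (\ref{test}). That solution is at least $\underline W$.

Hence $w(\chi_1)>\sqrt{A(\chi_1)}$ for some $\nu>0$. Since $w$ decreases, it is positive on $[0,\chi_1]$. The speed $v=p/w$ then defines a path that arrives at $\chi_1$ at a finite time $N_1$. If the path stays at $\chi_1$ afterwards, we get
\[
h(\infty)=\rho(N_1)\left(w(\chi_1)^2-A(\chi_1)\right)>0 .
\]

Now take any small $E_0>0$, and replace this path by a smooth one with $\chi'>0$ everywhere and with the following ends.
\begin{itemize}
\item Near $N=0$ it is the solution of (\ref{f1})--(\ref{kg}) with $U=-\frac12\rho_{cr}A_{,\chi\chi}(0)\chi^2$ and seed $(0,\sqrt{2E_0})$.
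\item For large $N$ it equals $\chi_*-\kappa e^{-N}$, with $\kappa>0$.
\end{itemize}
By making the first piece short and the second late, we can keep the change of $v$ arbitrarily small in both $L^1$ and $L^2$. By (\ref{h}), $h(\infty)$ then stays above half of its previous value. The bracket in (\ref{h}) is decreasing, so $h>0$ at all times. Define
\begin{equation}
U(\chi(N))=h\,(1-v^2/6)-A\rho .
\end{equation}
Equations (\ref{f1}) and (\ref{f2}) now hold, and they imply (\ref{kg}) because $\dot\chi\ne0$.

Near the origin, $U$ is the quadratic function chosen above. Near $\chi_*$, the variable $y=\chi_*-\chi$ satisfies $v=y$ and $\rho\propto y^3$, so the equation $dh/dy=yh+3A\rho/y$ is regular at $y=0$. Thus $U=h(\infty)(1+y^2/3)+O(y^3)$ is smooth there. It extends to a smooth even screening potential, with a minimum at $\chi_*$ of squared mass $2H_*^2$. This proves (a).

The equivalence also shows that the threshold in (\ref{dist}) is exact. Let $\sqrt3\,d<\Theta$, and choose $A$ as in (\ref{dist}) with $A\le1+\nu$ and $A(d+\nu)=1-\delta$. For any barrier, $\arccos(W/\sqrt{1+\nu})$ has slope at most $\sqrt3$. If $W(0)=1$, this angle must rise from $O(\sqrt\nu)$ to at least $\Theta$ over the distance $d+\nu$. That is impossible for small $\nu$, so $A$ is productive.

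\subsection{A single field model}
In the construction above, the potential was adapted to the seed. We now give one fixed theory that works for nearly all seeds. Its parameters are $\rho_{cr}>0$ and
\begin{equation}\label{par}
0<\delta\le\tfrac12,\qquad 0<k<1,\qquad 0<\eta\le k^2/4000 .
\end{equation}
Put $D=\delta\rho_{cr}$ and
\begin{equation}
\theta=\frac{\chi}{3\sqrt\delta},\qquad s=\frac{\sin^2\theta}{\sin^2\theta+\eta^2\cos^2\theta},\qquad x=1-s .
\end{equation}
The model is defined by the even analytic functions
\begin{equation}\label{model}
A=1+\delta\,(s-5s^2+3s^3),\qquad U=D\left(-s+(5-k)s^2-3s^3\right).
\end{equation}
They can also be written as $A=1-\delta+\delta\alpha$ and $U=D(1-k+u)$, where
\begin{equation}\label{au}
\alpha=x^2(4-3x)\ge0,\qquad u=2kx-(4+k)x^2+3x^3 .
\end{equation}
Since $A\ge1/2$ and $\chi$ is canonical, the theory is ghost-free for all $\chi$.

At the origin $U=0$, and the effective squared mass is $2(\rho-\rho_{cr})/(9\eta^2)$. The symmetry therefore breaks at $\rho_{cr}$. As $\theta$ grows, $s$ rises across a narrow step of width about $\eta$, and a wide shallow well follows. The bottom of this well is at $\theta=\pi/2$, where
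\begin{equation}\label{ds}
\chi_*=\frac{3\pi}{2}\sqrt\delta,\qquad \rho_\Lambda=(1-k)\,\delta\rho_{cr},\qquad m_*^2=\frac49k\eta^2\rho_{cr}.
\end{equation}
Matter pushes the field up the step, losing a fraction $\delta$ of its Einstein frame rest energy. Hubble friction then stops the field in the well.

The Jordan frame functions are $F=A^{-2}$, $V=U/A^4$ and $Z=F(1-6\beta^2)$, where $\beta=A_{,\chi}/A$. With $T=\eta^{-1}\tan\theta$, we have $x=1/(1+T^2)$ and
\begin{equation}\label{sder}
s_{,\theta}=\frac{2Tx^2(1+\eta^2T^2)}{\eta}.
\end{equation}
Hence $|s_{,\theta}|\le\frac{3\sqrt3}{8}(\eta^{-1}+\eta)<\frac{2}{3\eta}$. Together with $|\alpha_{,s}|\le16/9$, this gives $|\beta|\le32\sqrt\delta/[81\eta(1-\delta)]$. For $\delta\le\eta^2$ it follows that $Z>0$. The model then has a canonical Jordan frame field $\phi$, as in \cite{src}, with $F=1-\epsilon\phi^2+O(\phi^4)$ and $\epsilon=2/(9\eta^2)$.

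\subsection{Dynamical phase space and convergence}
We include radiation, and assume that $\rho_r\le\rho_{cr}$ at $a=1$. Consider the rectangle of seeds
\begin{equation}\label{box}
|\chi_0|\le\eta\sqrt\delta,\qquad|\dot\chi_0|\le\sqrt{kD},
\end{equation}
and define
\begin{equation}
B=\frac{k^{3/2}}{750\,\eta},\qquad \bar x=\frac{2\times10^6\,\eta^2}{k^3}\le\frac k8 .
\end{equation}
\emph{Apart from a subset of relative area at most $0.3/\sinh^2B$, every seed in (\ref{box}) gives a solution that expands forever and converges to one of the stable de Sitter points $\pm\chi_*$. The convergent seeds include all those in (\ref{box}) with $\chi_0=0$ and $|\dot\chi_0|\ge\sqrt{kD}/(5\sinh B)$.}

For the proof, put $r=\rho/\rho_{cr}$ and $\tau=1-r$, and introduce
\begin{equation}
P=u+r\alpha=k(1-s^2)-\tau\alpha,\qquad \mathcal E=\frac{\dot\chi^2}{2D}+P .
\end{equation}
Equations (\ref{f1}) and (\ref{kg}) give
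\begin{equation}\label{en}
3H^2=\rho_r+(1-\delta)\rho+\rho_\Lambda+D\mathcal E,\qquad \mathcal E'=-\frac{3\dot\chi^2}{D}-3r\alpha\le0 .
\end{equation}
The seeds (\ref{box}) have $s<1/5$, $\mathcal E\le3k/2$ and $H\le\sqrt{\rho_{cr}}$. The last two bounds persist while the Universe expands.

The slope of $P$ can be written in two ways,
\[
-P_{,s}=\tau+(2k-10\tau)s+9\tau s^2=\tau(1-3s)^2+(2k-4\tau)s .
\]
Therefore
\begin{equation}\label{slope}
-P_{,s}\ge\tau\quad(0\le\tau\le k/5),\qquad -P_{,s}\ge ks\quad(0\le\tau\le k/4).
\end{equation}
Since $P=0$ at $s=1$, we have $P\ge0$ for $\tau\le k/4$. So $3H^2\ge\rho_\Lambda$, and the expansion continues through this whole interval.

We shall also use the momentum $\Pi=a^3\dot\chi$ and the time $\xi$ defined by $d\xi=dt/a^3=d\tau/(3H)$. They satisfy
\begin{equation}\label{xi}
\frac{d\chi}{d\xi}=\Pi,\qquad\frac{d\Pi}{d\xi}=-a^6DP_{,s}\,s_{,\chi},\qquad\Delta\xi\ge\frac{\Delta\tau}{3\sqrt{\rho_{cr}}}.
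\end{equation}
The evolution has four stages.

\paragraph{Leaving the symmetric point.}
Call a seed exceptional if $s<1/2$ for all $0\le\tau\le k/5$. Its solution has $|\chi|<3\eta\sqrt\delta$ on this interval, and (\ref{sder}) gives $s_{,\chi}/\chi\ge1/(18\delta\eta^2)$. For $2k/25\le\tau\le k/5$, equations (\ref{slope}) and (\ref{xi}) then give
\[
\frac{d^2\chi}{d\xi^2}=M^2(\xi)\chi,\qquad M\ge\omega:=\frac{\sqrt{k\rho_{cr}}}{15\eta}.
\]
Let $(\chi_m,\Pi_m)$ be the state at the midpoint $\tau=7k/50$. Each half of the interval has $\omega\Delta\xi\ge B$. Follow the solution forwards if $\chi_m\Pi_m\ge0$, and backwards otherwise. In either case, comparison with the equation with $M=\omega$ yields
\[
|\chi|\ge|\chi_m|\cosh(\omega\Delta\xi)+\frac{|\Pi_m|}{\omega}\sinh(\omega\Delta\xi).
\]
An exceptional solution must therefore lie, at the midpoint, in the rhombus
\begin{equation}\label{rh}
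|\chi_m|+\frac{|\Pi_m|}{\omega}<\frac{3\eta\sqrt\delta}{\sinh B}.
\end{equation}

The evolution of $(\chi,\Pi)$ in the time $N$ preserves area. Indeed, it is generated by the Hamiltonian $6a^3H$, with $H(\chi,\Pi,N)$ taken from (\ref{f1}). The rhombus has area $1.2\,\eta\delta\sqrt{k\rho_{cr}}/\sinh^2B$, while the rectangle has area $4\eta\delta\sqrt{k\rho_{cr}}$. Their ratio is the stated fraction.

If an exceptional seed has $\chi_0=0$, then $|\Pi|$ does not decrease, and (\ref{rh}) requires $|\dot\chi_0|<\sqrt{kD}/(5\sinh B)$. It remains to show that all nonexceptional seeds converge.

\paragraph{Crossing the step.}
A nonexceptional solution first reaches $s=1/2$ at some $\tau\le k/5$. By symmetry we may take $\chi>0$ there. At the last earlier instant with $s=1/5$, we have $\Pi\ge0$. From then on $\Pi$ increases, as long as $\theta<\pi/2$ and $\tau\le k/4$.

By (\ref{slope}) and (\ref{xi}), $d\Pi^2/ds\ge2kDs$. At $s=1/2$ this gives
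\[
\Pi^2\ge kD\left(\frac14-\frac1{25}\right)>\frac{kD}{5}.
\]
At this momentum, the interval $k/5\le\tau\le k/4$ is long enough to advance $\theta$ by $k^{3/2}/(180\sqrt5)$. The field therefore crosses
\[
\theta_0:=k^{3/2}/500
\]
with $\dot\chi>0$, at a time $N_2$ when $r\ge3/4$.

\paragraph{Braking in the well.}
For $x\le k/5$, equation (\ref{au}) and the definition of $P$ give
\begin{equation}\label{well}
kx\le u\le P\le2kx .
\end{equation}
On the interval $I=[\theta_0,\pi-\theta_0]$ we have $x\le\eta^2/\theta_0^2=\bar x/8$, and so $0\le P\le k\bar x/4$.

As long as $\theta\in I$ and $\mathcal E>k\bar x$, the kinetic part of $\mathcal E$ is at least $3\mathcal E/4$. The velocity then keeps its sign, and (\ref{en}) gives $\mathcal E'\le-\frac92\mathcal E$. Using $3H^2\ge\rho/2$, we find
\begin{equation}
v^2\le\frac{12\,\delta\,\mathcal E}{r}\le24\,\delta\,e^{-\frac32(N-N_2)}.
\end{equation}
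The total advance of $\theta$ in this stage is at most $\frac49\sqrt{24}<2.2$, which is less than the length of $I$. The field thus stays in $I$ until $\mathcal E\le k\bar x$, and this happens at a finite $N$.

Afterwards (\ref{well}) gives $x\le\bar x$ for as long as $x\le k/5$. Since $\bar x<k/5$, the field never leaves the well. We have shown that, for all $r\le3/4$,
\begin{equation}\label{late}
x\le\bar x,\qquad0\le\mathcal E\le k\max\left(3r^{3/2},\bar x\right).
\end{equation}

\paragraph{Approach to the fixed point.}
By (\ref{en}) and (\ref{late}), the orbit in $(\chi,\dot\chi,\rho,\rho_r)$ is bounded and $H\ge H_*$. The solution exists for all time, and $\rho,\rho_r\to0$. By LaSalle's invariance principle, applied to $\mathcal E$, its limit set has $\dot\chi=0$ and $U_{,\chi}=0$. In the well $u_{,x}>0$, and $x_{,\theta}$ vanishes only at $\theta=\pi/2$. Hence $\chi\to\chi_*$.

The eigenvalues at this point are $-3H_*$, $-4H_*$ and the roots of $\lambda^2+3H_*\lambda+m_*^2=0$. All have negative real parts, for every choice of the parameters (\ref{par}). This completes the proof.

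\section{Conclusion and discussions}
We asked when a symmetry breaking triggered by the Ricci scalar can take a Universe without dark energy to a stable, ghost-free de Sitter state. A quadratic coupling with an even quartic potential cannot do so, whatever the number of fields. The effective Planck mass has to rise above its symmetric value, and it has to do so close enough to the symmetric point. For one field and dust, the exact requirement is decided by the first order equation (\ref{test}).

The model (\ref{model}) achieves the aim of \cite{src} with one field and no ghost. Taking $k$ small, and then $\eta$ small, makes $\rho_\Lambda$ arbitrarily close to $\delta\rho_{cr}$ with an arbitrarily small seed. The bound (\ref{bound}) is therefore optimal.

The final state also avoids the fifth force. At $\chi_*$ we have $U_{,\chi}=0$ and $A-A(\chi_*)=O((\chi-\chi_*)^4)$. Every solution of general relativity with vacuum energy $\rho_\Lambda$ and any matter distribution is then an exact solution with $\chi=\chi_*$. Linear scalar perturbations around it obey $(\Box-m_*^2)\,\delta\chi=0$ and do not couple to matter.

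\subsection{An illustrative example}
Take
\[
k=\tfrac12,\qquad\eta=2\times10^{-5},\qquad\delta=\eta^2=4\times10^{-10}.
\]
These values satisfy (\ref{par}), and the Jordan frame field can be made canonical. We get $B\simeq23.6$, so the exceptional seeds fill less than $10^{-20}$ of the rectangle (\ref{box}). The field settles at $\chi_*\simeq9.4\times10^{-5}$, and $F$ increases by about $8\times10^{-10}$.

With $\Omega_m=0.308$ \cite{pla}, the present ratio of dark energy to matter is $2.25$. Since $\rho_\Lambda=2\times10^{-10}\rho_{cr}$, the symmetry breaks at $z_{cr}\simeq2200$. This is after matter--radiation equality, as the proof requires. Here $\bar x=6.4\times10^{-3}$, and (\ref{late}) shows that the dark energy term $\rho_\Lambda+D\mathcal E$ is within $0.7\%$ of $\rho_\Lambda$ for all $z\le500$.

The field need not have reached $\chi_*$ by today, but its coupling is already small. Using $|\alpha_{,x}|\le8x$, $|T|\le x^{-1/2}$ and (\ref{sder}), we find for $x\le\bar x$
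\begin{equation}
|\beta|\le\frac{11\sqrt\delta}{\eta}\,\bar x^{5/2}<4\times10^{-5}.
\end{equation}
The formula $\gamma-1=-4\beta^2/(1+2\beta^2)$ for a massless unscreened scalar \cite{def} then gives $|\gamma-1|<10^{-8}$. The Cassini measurement has an uncertainty of $2.3\times10^{-5}$ \cite{cas}.

\subsection{Parameters estimation}
The bound (\ref{bound}) limits the time of the transition in every model of the class (\ref{action}). Suppose that the seed is negligible and that the field has settled by today, at $A=A_*\ge1-\delta$. The Jordan frame scale factor is $Aa$, so $\rho_\Lambda=2.25\,A_*^4\rho_{cr}/(1+z_{cr})^3$. It follows that
\begin{equation}
(1+z_{cr})^3\ge\frac{2.25\,(1-\delta)^4}{\delta},\qquad\delta=1-(\sup F)^{-1/2}.
\end{equation}
If $F\le1.1$, the symmetry must break at $z_{cr}\ge2.4$. A breaking at the onset of acceleration, $z\simeq0.6$, would need $F$ to reach about $1.6$.

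Finally, our analysis of the transition is classical and homogeneous, like that of \cite{src}. We have not treated tunnelling out of the metastable symmetric phase, the effect of density fluctuations on the transition, or domain walls. The value of $\rho_\Lambda$ is set by the parameters through (\ref{ds}), and we make no claim about its radiative stability.

\end{document}
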